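\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rb}{\overline{\mathbb{R}^n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Periodic linearizers of uniformly quasiregular mappings and tameness of their automorphy groups}
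\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05, 20F55}

\begin{abstract}
Ritt showed that a rational map with a periodic Poincar\'e linearizer is a power, Chebyshev or Latt\`es map. Fletcher and Macclure obtained a version for uniformly quasiregular mappings in $\R^n$, assuming that the linearizer is strongly automorphic and that its group is quasiconformally conjugate to a group of isometries. We determine how far these assumptions can be removed when $n\geq 3$. Both follow from the existence of $n-1$ independent periods, and the conclusion fails with $n-2$ periods. The group of a strongly automorphic linearizer is always topologically conjugate to a group of isometries. The conjugacy can always be chosen quasiconformal if and only if $n\notin\{3,5,7,9\}$. The four exceptional dimensions come from the reflection groups $A_1$, $H_2$, $H_3$ and $H_4$.
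\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Linearization}
At a repelling fixed point with multiplier $\lambda$, a rational map $f$ is locally conjugate to $z\mapsto\lambda z$. The conjugacy extends to a meromorphic function $L$ in the plane satisfying $f(L(z))=L(\lambda z)$. Ritt \cite{Ritt} proved that a single period of $L$ forces $f$ to be conjugate to $z^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map.

We study the corresponding question in dimension $n\geq3$. Throughout, $f:\Rb\to\Rb$ is a uniformly quasiregular (uqr) mapping of degree $d\geq2$, so that its iterates have uniformly bounded dilatation. We consider non-constant quasiregular solutions $L:\R^n\to\Rb$ of the Schr\"oder equation
\begin{equation}\label{eq:sch}
f\circ L=L\circ\psi .
\end{equation}
Here $\psi$ is a uniformly quasiconformal homeomorphism of $\R^n$ with $\psi(0)=0$ and $\psi^{-j}\to0$ locally uniformly. Hinkkanen, Martin and Mayer \cite{HMM} showed that every repelling fixed point $x_0$ of $f$ gives such a solution, with $\psi$ a generalized derivative of $f$ at $x_0$, $L(0)=x_0$ and $L$ injective near $0$. These solutions are called \emph{linearizers}.

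The \emph{deck group} $\Gamma$ of $L$ consists of all homeomorphisms $g$ of $\R^n$ with $L\circ g=L$. The map $L$ is \emph{strongly automorphic} if $\Gamma$ is transitive on each fibre. A group is \emph{tame} if it is quasiconformally conjugate to a discrete group of isometries of $\R^n$.

Suppose that \eqref{eq:sch} has a strongly automorphic solution with tame deck group. Following \cite{FM}, $f$ is then of \emph{Latt\`es-type} if the translations in the isometry group have rank $n$. If they have rank $n-1$, then $f$ is of \emph{Chebyshev-type} or \emph{power-type} according as the group does or does not interchange the sides of an invariant hyperplane. Examples go back to Mayer \cite{Mayer}. The direct part of the main theorem of Fletcher and Macclure reads as follows.

\begin{thmA}[{\cite[Theorem 1.2]{FM}}]
If a linearizer of $f$ is strongly automorphic and its deck group is tame, then $f$ is of power-type, Chebyshev-type or Latt\`es-type.
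\end{thmA}

They also proved a converse. Theorem A assumes two things which in Ritt's theorem are conclusions, namely transitivity on fibres and tameness. The non-tame case is left open in \cite[Remark 3.3]{FM}, and the later papers \cite{FM2,Kangasniemi} also work with tame groups or groups of isometries.

\subsection{A sharp form of Ritt's theorem}
Our main result applies to every solution of \eqref{eq:sch}, whether or not it is injective near $0$.

\begin{theorem}\label{thm:1}
Let $n\geq3$ and let $L$ be a solution of \eqref{eq:sch} with deck group $\Gamma$. Then $L$ is strongly automorphic if and only if $\Gamma$ has a subgroup isomorphic to $\Z^{n-1}$.

In this case there is a homeomorphism $\Xi\in W^{1,n}_{loc}$ of $\R^n$ such that $\Xi\psi\Xi^{-1}$ is linear and $\Xi\Gamma\Xi^{-1}$ is a discrete group of isometries whose translations have rank $n-1$ or $n$. The Julia set $J(f)$ is the image under $L\circ\Xi^{-1}$ of the span of these translations.

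Moreover, $\Xi$ can be chosen quasiconformal with $\Xi\psi\Xi^{-1}$ a similarity, so that $f$ is of power-type, Chebyshev-type or Latt\`es-type, in each of the following cases:
\begin{enumerate}[(i)]
\item $L$ has $n-1$ linearly independent periods or, more generally, $\Gamma$ contains a tame copy of $\Z^{n-1}$;
\item the rank is $n$;
\item $n\notin\{3,5,7,9\}$.
\end{enumerate}
\end{theorem}

For $n=2$, the condition of having $n-1$ periods is exactly Ritt's hypothesis. The next two theorems show that neither the number of periods nor the list of dimensions can be improved.

\begin{theorem}\label{thm:2}
For every $n\geq3$ there is a uqr map of $\Rb$ which has a linearizer with $n-2$ linearly independent periods, and whose Julia set is homeomorphic to the product of a Cantor set and $S^{n-2}$. It is of none of the three types.
\end{theorem}

\begin{theorem}\label{thm:3}
For each $n\in\{3,5,7,9\}$ there is a uqr map of $\Rb$ with a strongly automorphic linearizer whose deck group is not tame. Its Julia set is a topological $(n-1)$-sphere which is not a quasisphere, and the map is of none of the three types.
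\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item In \cite[Remark 1.3]{FM}, linearizers whose periods have rank between $1$ and $n-2$ are excluded on the grounds that they have infinite multiplicity in a fundamental domain. Theorem \ref{thm:2} shows that infinite multiplicity is compatible with $f$ having finite degree. We do not classify the maps with such linearizers.
\item Fletcher and Martin \cite{FMar} recently found, by a different method, a Julia set in $\overline{\R^3}$ which is a Cantor set of $2$-spheres.
\item The first non-tame quasiconformal groups are due to Tukia \cite{Tukia81}, and the first discrete ones to Martin \cite{Martin86}. They preserve the product of a snowflake with a Euclidean space, and the groups in Theorem \ref{thm:3} are modelled on them. The additional difficulty is that the quotient must be quasiconformally a punctured sphere. This is what restricts the dimension.
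\end{enumerate}
\end{remark}

\subsection{Organisation of the paper}
Section 2 collects the results we quote. In section 3 we shrink $\Gamma$ by $\psi$ and take the closure, which gives a nilpotent Lie group acting on $\R^n$. Section 4 builds coordinates adapted to its orbits. Strong automorphy is proved in section 5, and the proof of Theorem \ref{thm:1} is completed in section 6. Sections 7 and 8 contain the constructions for Theorems \ref{thm:2} and \ref{thm:3}.

\section{Preliminaries}

We often write composition as juxtaposition. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\subsection{Quasiregular mappings}
We use the standard theory from \cite{Rickman,Vuorinen}, including the quasiregular versions of the theorems of Picard and Montel. Let $h$ be non-constant and quasiregular, with branch set $B_h$. Then $B_h$, $h(B_h)$ and their preimages under non-constant quasiregular maps are $\sigma$-compact null sets of topological dimension at most $n-2$. Sets of this dimension do not separate a domain, and contain no open piece of a topological hypersurface.

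\begin{lemma}\label{lem:lift}
Let $h$ be non-constant and quasiregular.
\begin{enumerate}[(i)]
\item Let $g_1,g_2$ be non-constant quasiregular maps on a domain $D$ with $hg_1=hg_2$. If $g_1(x)=g_2(x)\notin B_h$ for some $x$, in particular if $g_1=g_2$ on a non-empty open set, then $g_1=g_2$.
\item An embedding $g$ with $hg=h$ is $K(h)^2$-quasiconformal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the set $\{g_1=g_2\}$ is open and closed in the dense connected set $D\setminus g_1^{-1}(B_h)$. In (ii), $h$ has locally bounded multiplicity, so the $K_O$-inequality and Poletskii's inequality show that $g$ is locally quasiconformal. Off $B_h$ it is a branch of $h^{-1}h$, which gives the bound.
\end{proof}

\subsection{Conformal structures}
By \cite{IM}, $f$ preserves a bounded measurable conformal structure $\sigma_f$. The structure $\sigma=L^*\sigma_f$ is bounded and is preserved by $\psi$ and $\Gamma$. Fix $K$ so that all maps which are conformal with respect to these structures are $K$-quasiregular. We need two results from \cite[Sections D and G]{Tukia86}. The first is that a locally uniform limit of $\sigma$-conformal embeddings is $\sigma$-conformal or constant. The second implies the following.

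\begin{theorem}[Tukia]\label{thm:tukia}
Suppose that a quasiconformal group of $\Rb$ preserves a bounded conformal structure which is approximately continuous at a fixed point of a loxodromic element. Then the group is quasiconformally conjugate to a M\"obius group.
\end{theorem}

By higher integrability there is $p>n$ such that locally bounded families of $K$-quasiregular maps are bounded in $W^{1,p}_{loc}$. Let $\cA$ be the algebra of continuous functions in $W^{1,p}_{loc}(\R^n)$. Its members are differentiable almost everywhere.

The \emph{energy} of a function $v$ is the conformally invariant integral $\int|dv|^n_\sigma$. Suppose that $L$ is strongly automorphic and $v\in\cA$ is $\Gamma$-invariant. Then $v=\hat v\circ L$ with $\hat v\in W^{1,n}_{loc}$, by the push-forward construction in \cite[Chapter 14]{HKM}. The integral $\int|\nabla\hat v|^n$ is comparable to the energy of $v$ on $\R^n/\Gamma$.

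\subsection{Groups and quotient spaces}
For nilpotent Lie groups, their lattices and the associated rational structures we refer to \cite[Chapter II]{Raghunathan}. A \emph{rotation} is an isometry whose fixed set has codimension two.

\begin{theorem}[Martin \cite{Martin99,Martin02}]\label{thm:HS}
A locally compact group acting effectively on a connected Riemannian manifold by quasiconformal homeomorphisms is a Lie group.
\end{theorem}

\begin{theorem}[Lange {\cite[Theorem A and Corollary C]{Lange}}]\label{thm:lange}
Let $P<SO(m)$ be finite. If $P$ is generated by rotations, then $\R^m/P$ is bi-Lipschitz homeomorphic to $\R^m$. If $\R^m/P$ is a topological manifold, then $P$ is the product of a group generated by rotations and of conjugates of the binary icosahedral subgroup of $SU(2)<SO(4)$.
\end{theorem}

The binary icosahedral factors contain elements of irrational trace, so they do not occur if $P$ preserves a lattice. We also use Armstrong's theorem \cite{Armstrong}: the quotient of $\R^m$ by a discrete group of isometries is simply connected if and only if the group is generated by elements with fixed points.

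\begin{theorem}[Sullivan; Tukia and V\"ais\"al\"a {\cite[Theorem 4.4]{TV}}]\label{thm:TV}
Let $h$ be a homeomorphism between Lipschitz $n$-manifolds without boundary, $n\neq4$, which is locally bi-Lipschitz outside a compact set. Then $h$ is isotopic, with support in any given neighbourhood of that set, to a locally bi-Lipschitz homeomorphism.
\end{theorem}

\section{The closure of the deck group}

\subsection{Compactness}
Let $\cP$ be the set of embeddings $g$ of domains of $\R^n$ into $\R^n$ such that $L\psi^jg=L\psi^j$ for some $j$, and hence for all larger $j$. It is closed under composition, inversion and conjugation by $\psi^{\pm1}$, and its members preserve $\sigma$. If $Lg=L$, we call $g$ a \emph{local deck map}.

We say that a sequence of domains \emph{exhausts} $\R^n$ if each compact set lies in all but finitely many of them. Let $G$ be the set of homeomorphisms of $\R^n$ which are locally uniform limits of members of $\cP$ whose domains exhaust $\R^n$. This is a closed group of $\sigma$-conformal maps, with the automorphism
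\[ \theta(g)=\psi g\psi^{-1}. \]

\begin{lemma}\label{lem:cpt}
\begin{enumerate}[(i)]
\item There is $C_0\geq1$ with $|g(y)|\leq C_0\max\{|g(0)|,|y|\}$ for all $g\in G$ and $y\in\R^n$.
\item Let $g_j\in\cP\cup G$ have domains exhausting $\R^n$, and suppose that $x_j$ and $g_j(x_j)$ are bounded for some points $x_j$. Then a subsequence of $g_j$ converges to an element of $G$.
\item If local deck maps $g_j$ converge in this way to $g$, then $g\in\Gamma$, and $g_j$ is a restriction of $g$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $g\in\cP$ maps a closed ball $\overline B$ into $B$. Otherwise a point of $B\setminus g(\overline B)$ would have an infinite bounded orbit inside one fibre of some $L\psi^j$.

Let $g\in\cP$ be defined on $B(x,4r)$, with $|g(x)-x|\leq r$. Then $g$ is quasisymmetric on $\overline B(x,2r)$, with data depending only on $K$ and $n$. We claim that
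\[ r/C\leq|g(y)-g(x)|\leq Cr\quad\text{whenever }|y-x|=r, \]
with $C=C(K,n)$. If the first inequality failed for a large $C$, then $g$ would map $\overline B(x,2r)$ into its interior. If the second failed, then $g^{-1}$ would do so for $\overline B(x,r)$. This proves the claim. The estimate passes to $G$ and gives (i) and (ii).

In (iii), clearly $Lg=L$. Choose $x$ with $g(x)\notin B_L$. The fibres of $L$ are discrete, so $g_j(x)=g(x)$ for large $j$, and Lemma \ref{lem:lift} applies.
\end{proof}

Thus $G$ is locally compact and acts properly on $\R^n$, and $\Gamma$ is a discrete subgroup. By Theorem \ref{thm:HS}, $G$ is a Lie group.

\begin{lemma}\label{lem:comp}
A closed subgroup $G'$ of $G$ with $\theta(G')=G'$ has finitely many components, and its identity component is transitive on the orbit $G'(0)$.
\end{lemma}

\begin{proof}
Every finite subset of $G'$ is carried by some $\theta^{-j}$ into the compact set $\{g\in G':|g(0)|\leq1\}$. This bounds the number of components. Hence $G'(0)$ consists of finitely many closed orbits of the identity component. These are permuted by $\psi^{-1}$, so each contains $0$.
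\end{proof}

\subsection{The nilpotent group}
By \eqref{eq:sch} we have $\theta(\Gamma)\subset\Gamma$. Put $\Gamma_\infty=\bigcup_{j\geq0}\theta^{-j}(\Gamma)$. Let $N$ be its closure in $G$, and let $U$ be the identity component of $N$, with Lie algebra $\fu$. We also write $\theta$ for the induced automorphism of $\fu$. The next proposition follows the pattern of the theory of expanding maps \cite{Gromov}.

\begin{proposition}\label{prop:nil}
Suppose that $\Gamma$ is infinite. Then $\Gamma$ is cocompact in $N$, the group $U$ is non-trivial, nilpotent and simply connected, and all eigenvalues of $\theta$ on $\fu$ have modulus greater than $1$.
\end{proposition}

\begin{proof}
For $g\in\theta^{-1}(\Gamma)$ we have $f(Lg)=fL$. By Lemma \ref{lem:lift} there are at most $d$ distinct maps $Lg$, so $[\Gamma:\theta(\Gamma)]\leq d$.

Every $x\neq0$ is $\psi^j(y)$ for some $j\in\Z$ and some $y$ in a fixed compact subset of $\R^n\setminus\{0\}$. The maps $\psi^j$ are uniformly quasisymmetric, so there is $m$ with $|\psi^{-m}(x)|\leq|x|/C_0$ for all $x$. The compact sets $N_r=\{g\in N:|g(0)|\leq r\}$ therefore satisfy
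\begin{equation}\label{eq:Nr}
N_rN_r\subset N_{C_0r}\subset\theta^m(N_r).
\end{equation}
Choose $r$ with $\Gamma\subset\theta^m(\Gamma)N_r$. Then $\theta^{-m}(\Gamma N_r)\subset\Gamma N_r$ by \eqref{eq:Nr}. The closed set $\Gamma N_r$ thus contains $\Gamma_\infty$, and so equals $N$. By Lemma \ref{lem:comp}, $U$ is non-trivial and $N$ is compactly generated, so $\Gamma$ is finitely generated.

Next, \eqref{eq:Nr} gives $(N_r)^{2^j}\subset\theta^{mj}(N_r)$ for every $r$, and the Haar measure of this set grows only exponentially in $j$. Hence $\Gamma$ has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{Gromov}. For a suitable $q$, the subgroup $\Gamma'$ generated by all $q$th powers in $\Gamma$ is nilpotent, has finite index and lies in $U$. It satisfies $\theta(\Gamma')\subset\Gamma'$. The nilpotent group $\Gamma'_\infty=\bigcup\theta^{-j}(\Gamma')$ has finite index in $\Gamma_\infty$, so it is dense in $U$. Hence $U$ is nilpotent.

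The maximal compact subgroup $T$ of $U$ is a central torus, with Lie algebra $\ft$, and $U/T$ is simply connected. Every orbit of $\theta^{-1}$ in $U$ eventually stays in $N_1$. The exponential map then shows that $\theta$ is expanding on $\fu/\ft$. It is also expanding on $[\fu,\fu]$, because $\ft$ is central.

It remains to show that $T$ is trivial. The preimage of $\Gamma'$ in the universal cover of $U$ is a lattice, and defines a rational structure on $\fu$ for which $\theta$, $\ft$ and $[\fu,\fu]$ are rational. Since $\theta$ is an automorphism of $T$, each irreducible factor of its characteristic polynomial on $\ft$ has a root of modulus at most $1$. This polynomial is therefore prime to those on $\fu/\ft$ and on $[\fu,\fu]$. So $\ft$ has a rational $\theta$-invariant complement containing $[\fu,\fu]$. Projection along it gives a surjective homomorphism $\pi:U\to T$ which commutes with $\theta$, and $\pi(\Gamma')$ is finite by rationality. The increasing groups $\theta^{-j}\pi(\Gamma')$ all have the same order, and their union is dense in $T$. Hence $T$ is trivial.
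\end{proof}

When $\Gamma$ is infinite we write
\[ k=\dim U,\qquad \Lambda=\Gamma\cap U,\qquad \Lambda_\infty=\Gamma_\infty\cap U,\qquad M=U(0)=N(0). \]
The group $U$ acts freely and properly on $\R^n$, the subgroup $\Lambda$ is a cocompact lattice, and $\Lambda_\infty$ is dense. Point stabilizers in $N$ are finite, and $N=U\rtimes\Stab(0)$. Also $[\Gamma:\theta(\Gamma)]\geq2$, since $N\neq\Gamma$. If $\Gamma$ contains $\Z^{n-1}$, then $k\geq n-1$. If $k=n$, then $M$ is open and closed, so $G$ is transitive.

\subsection{The transitive case and the rank}
Theorem \ref{thm:tukia} is used below in the same spirit as in the rigidity theorem of Martin and Mayer \cite{MM}.

\begin{lemma}\label{lem:flat}
Suppose that $\Gamma$ is infinite and $G$ is transitive. After a quasiconformal change of variable, $\psi$ is a linear similarity, $\Gamma$ consists of isometries and $U$ consists of translations. Moreover, $L$ is strongly automorphic.
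\end{lemma}

\begin{proof}
Every point of $\R^n$ is fixed by a conjugate of $\psi$ in $G\langle\psi\rangle$. By Theorem \ref{thm:tukia} we may assume that this group consists of similarities and that $\psi$ is linear. By properness, $G$ consists of isometries. The linear part of $g\in G$ is a limit point of $\theta^{-j}(g)$, so it lies in $G$, and it is trivial if $g\in U$. By transitivity $G$ contains all translations. So $\sigma$ is constant, and after a linear change of variable it is standard.

Let $L(a)=L(b)$ with $a,b\notin B_L$. By Liouville's theorem, the local deck map sending $b$ to $a$ is the restriction of a M\"obius map $\zeta$. Consider the connected set $\R^n\setminus(B_L\cup\zeta^{-1}(B_L\cup\{\infty\}))$. The points near which $L\zeta=L$ form an open subset of it. This subset is also closed, because near a limit point a branch of $L^{-1}L\zeta$ is a M\"obius map fixing an open set. Hence $L\zeta=L$ off $\zeta^{-1}(\infty)$. The infinite fibres of $L$ cannot accumulate in $\R^n$, so $\zeta(\infty)=\infty$ and $\zeta\in\Gamma$. The open map $\R^n/\Gamma\to\Rb$ is thus injective over a dense set, and hence injective.
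\end{proof}

For groups of translations, the next result is due to Martio \cite{Martio}. Our proof, like his, rests on an estimate of conformal energy at the end of the quotient.

\begin{proposition}\label{prop:rank}
If $L$ is strongly automorphic, then $\Gamma$ is infinite, $k\geq n-1$ and $J(f)=L(M)$.
\end{proposition}

\begin{proof}
The map $L$ identifies $\R^n/\Gamma$ with $\Rb\setminus\cE$, where $\cE$ is finite by Picard's theorem. Since $L=f^jL\psi^{-j}$, its multiplicity is unbounded, and $\Gamma$ is infinite.

Put $\Omega=\R^n\setminus M$. On $\R^n/N$ the maps $\psi^{-j}$ converge locally uniformly to the class of $M$. So $\psi^j$ moves each compact subset of $\Omega$ to infinity in $\R^n/N$, and $Z=\Omega/N\langle\psi\rangle$ is a compact metrizable space. In particular, $f^j$ tends to $\cE$ on $L(\Omega)$. Also $L(0)\in J(f)$, and iterated preimages of $L(0)$ are dense in $L(M)$. As $J(f)$ has no isolated points, $J(f)=L(M)$.

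Suppose that $k\leq n-2$. For $\phi\in C^\infty_c(\Omega)$ set
\[ w(x)=\int_N\phi(g^{-1}x)\,dg,\qquad v=\sum_{j\in\Z}w\circ\psi^{-j}. \]
Countably many such functions $v$ separate the points of $Z$. The energy of $w\circ\psi^{-j}$ on $\R^n/\Gamma$ equals that of $w$ on $\R^n/\theta^{-j}(\Gamma)$, which is $O(2^{-j})$ as $j\to+\infty$. Hence $\hat v$ has finite energy near each $e\in\cE$. The Sobolev inequality on spheres gives
\[ \int_0^{r_0}\Big(\operatorname*{osc}_{S(e,r)}\hat v\Big)^n\,\frac{dr}r<\infty . \]
By a diagonal argument there are radii $r_j\to0$ such that, for each $e\in\cE$, the images of the spheres $S(e,r_j)$ in $Z$ shrink to a point $z_e$.

The preimages in $\Omega$ of the points $z_e$, together with $M$, form a closed $\psi$-invariant set. It is a countable union of $U$-orbits, so it has dimension at most $n-2$. Its complement therefore contains a path $c$ from some $x$ to $\psi(x)$. The curve $L(\bigcup_{j\geq0}\psi^j(c))$ tends to some $e\in\cE$, so it meets all small spheres about $e$. But its image in $Z$ is compact and misses $z_e$. This is a contradiction.
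\end{proof}

\section{Coordinates adapted to the orbits}

In sections 4 to 6 we assume that $k=n-1$, except in the final proof of Theorem \ref{thm:1}. We use exponential coordinates on $U$, with Lebesgue measure normalized so that $\Lambda$ has covolume $1$. \emph{Invariant} means $U$-invariant. Individual orbits may be fractal, but we will see that almost all of them are differentiable.

\begin{lemma}\label{lem:xi}
There is a map $\xi:\R^n\to U$ with components in $\cA$ such that $\xi(ux)=u\xi(x)$. There are countably many invariant functions $v\in\cA$ whose differentials, together with those of the components of $\xi$, span the cotangent space almost everywhere.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^n)$ and $\chi\in C(U)$, the function
\[ \phi_\chi(x)=\int_U\chi(u)\phi(u^{-1}x)\,du \]
belongs to $\cA$, since the action is proper and uniformly quasiconformal. The same holds if the support of $\phi$ is only compact over each compact subset of $\R^n/U$. Choose such a $\phi\geq0$ which vanishes identically on no orbit. The probability measures $m_x=\phi(u^{-1}x)\,du/\phi_1(x)$ satisfy $m_{ux}=u_*m_x$. The equation
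\[ \int_U\log(\xi^{-1}u)\,dm_x(u)=0 \]
has a unique solution $\xi=\xi(x)$, found step by step along the lower central series. This solution is a polynomial in finitely many moments of $m_x$, and so has the required properties.

Now let $\phi\in C_c^\infty(\R^n)$ be arbitrary and let $\chi$ be a polynomial. Write $\chi(uu')=\sum a_i(u)b_i(u')$ with polynomials $a_i,b_i$. Then
\[ \phi_\chi=\sum_i(a_i\circ\xi)\,v_i,\qquad v_i(x)=\int_Ub_i(\xi(x)^{-1}u)\,\phi(u^{-1}x)\,du, \]
and the $v_i$ are invariant members of $\cA$. Fix a ball. Approximating an approximate identity by polynomials, we obtain a sequence $\phi_{\chi_j}$ which tends to $\phi$ weakly in $W^{1,p}$ on this ball. By Mazur's lemma, $d\phi$ lies almost everywhere on the ball in the span of $d\xi$ and of countably many $dv_i$. Finally, let $\phi$ agree on the ball with each coordinate function in turn.
\end{proof}

The map $\xi$ gives a homeomorphism $\R^n\cong U\times Y$, where $Y=\R^n/U$. Each orbit is a closed copy of $\R^{n-1}$, so its complement has exactly two components. Thus $Y$ is a connected, locally connected, separable metric space which is cut into exactly two components by each of its points. By Ward's theorem \cite{Ward}, $Y$ is a line. We orient it so that $\R^n\to U\times Y$ is sense-preserving.

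At almost every $x$, some map $(\xi,v_1,\dots,v_m)$ is differentiable with injective derivative. Its value at $ux$ is a smooth function of $u$. It follows that $w\mapsto\exp(w)x$ is differentiable at $0$, with an injective derivative
\[ X_x:\fu\to\R^n. \]
Let $\g$ be the measurable Riemannian metric in the class $\sigma$ for which $X_x$ preserves $(n-1)$-volume. For $h\in N\langle\psi\rangle$, the chain rule gives $Dh\circ X_x=X_{h(x)}\circ\Ad_h$ almost everywhere. Hence $N$ preserves $\g$, while
\begin{equation}\label{eq:lambda}
\psi^*\g=\lambda^2\g,\qquad\text{where }\lambda^{n-1}=|\det\theta|>1 .
\end{equation}

\begin{lemma}\label{lem:t}
There is an invariant function $t\in\cA$, inducing a homeomorphism $Y\to\R$, with the following properties.
\begin{enumerate}[(i)]
\item $M=\{t=0\}$, $t\circ\psi=\pm\lambda t$ and $t\circ g=\pm t$ for $g\in N$.
\item $\vol_\g=d\xi\,dt$, and $|dt|_\g=1$ almost everywhere.
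\item If $b\in L^n_{loc}(\R)$, then $x\mapsto\int_0^{t(x)}b$ is in $W^{1,n}_{loc}$ and has differential $b(t)\,dt$.
\item The least energy on $\{t_1<t<t_2\}/\Lambda$ of a $\Lambda$-invariant function in $\cA$ with boundary values $0$ and $1$ is $(t_2-t_1)^{1-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega=d\xi_1\wedge\dots\wedge d\xi_{n-1}$ pulls back under $X_x$ to the volume form of $\fu$. So $|\omega|_\g\geq1$, and by conformal invariance
\begin{equation}\label{eq:vol}
\vol_\g\leq|\omega|_\g^{n/(n-1)}\vol_\g\leq C|D\xi|^n\,dx .
\end{equation}
Thus $\vol_\g$ is an invariant Radon measure equivalent to Lebesgue measure. It is the product of $d\xi$ and a measure of full support on $Y$. The latter has no atoms: the differential of an invariant function vanishes almost everywhere on a given orbit, so orbits are null sets by Lemma \ref{lem:xi}. Let $t$ be the primitive of this measure which vanishes on $M$. Then (i) follows from \eqref{eq:lambda}, and shows that $t$ maps onto $\R$.

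Let $\nu$ be the $\g$-unit covector annihilating the image of $X_x$, with the sign fixed by $\omega\wedge\nu=\vol_\g$. For invariant $v\in\cA$ we have $dv=b_v(t)\nu$, where $b_v\in L^n_{loc}(\R)$. The Jacobian form of $(\xi,v)$ is $b_v(t)\vol_\g$. Integrate it over the set where $\xi$ lies in a cube and $t_1<t<t_2$. The degree formula gives
\[ v(t_2)-v(t_1)=\int_{t_1}^{t_2}b_v. \]

If we keep $v$ on an interval $I$ and continue it by constants on both sides, we obtain a function in $\cA$ with differential $(1_Ib_v)(t)\nu$. By Lemma \ref{lem:xi}, at almost every point of $\R$ one of countably many $b_v$ is non-zero. By duality, the functions $1_Ib_v$ therefore span a dense subspace of $L^n$ on any bounded interval. Passing to limits, we find that $\int_0^{t(x)}b$ is in $W^{1,n}_{loc}$, with differential $b(t)\nu$, for every $b\in L^n_{loc}(\R)$. Taking $b=1$ gives $dt=\nu$, and then $t\in\cA$ by \eqref{eq:vol}. This proves (ii) and (iii).

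For (iv), replace a competitor $v$ by the invariant function $x\mapsto\int_{\Lambda\backslash U}v(ux)\,du$. By Jensen's inequality and (ii), this does not increase the energy. An invariant function has energy $\int|b_v|^n\,dt$, which is least when $b_v$ is constant.
\end{proof}

A \emph{slab} is a set $\{t\in I\}$ with $I$ an open interval. If $I$ is bounded, the slab is relatively compact modulo $\Lambda$.

\section{From periods to strong automorphy}

We show that local deck maps extend to elements of $\Gamma$. The idea of magnifying a local deck map by $\psi$ and moving it back with the periods comes from the one-dimensional theory; compare \cite{Ritt}. In place of the identity theorem we use equivariance under $U$.

\begin{proposition}\label{prop:auto}
If $k=n-1$, then $L$ is strongly automorphic.
\end{proposition}

\begin{proof}
The orbit $G(0)$ is closed, connected and invariant. If it is larger than $M$, it contains a slab, so it is open and $G$ is transitive. By Lemma \ref{lem:flat} we may therefore assume that $G(0)=M$.

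\emph{Step 1. Let $B$ be a ball centred at $b\in M$. If $g_j\in\cP$ have domain $B$ and $g_j(b)\to b$, then for large $j$ the map $g_j$ is the restriction of an element of $\Gamma_\infty$.}

Write $b=u(0)$ with $u\in U$. Choose $\gamma_m\in\Lambda$ so that $\gamma_m\theta^m(u)$ stays in a compact set. Since $\gamma_m\psi^m=\gamma_m\theta^m(u)\psi^mu^{-1}$, the points $\gamma_m\psi^m(b)$ are bounded and the domains $\gamma_m\psi^m(B)$ exhaust $\R^n$.

Suppose that $g_j(b)\notin M$ for infinitely many $j$. For these $j$, choose $m_j\to\infty$ with $1\leq\lambda^{m_j}|t(g_j(b))|\leq\lambda$. Then choose $\gamma_j'\in\Lambda$ so that $\gamma_j'\psi^{m_j}g_j(b)$ is bounded. By Lemma \ref{lem:cpt}(ii), a subsequence of $\gamma'_j\psi^{m_j}g_j\psi^{-m_j}\gamma_{m_j}^{-1}$ converges to an element of $G$. This element sends a point of $M$ to a point with $|t|\geq1$, contradicting $G(0)=M$.

Hence $g=g_j$ satisfies $g(b)\in M$ when $j$ is large. Choose $\gamma'_m\in\Lambda$ with $\gamma'_m\psi^mg(b)$ bounded. For large $m$, the map $\gamma'_m\psi^mg\psi^{-m}\gamma_m^{-1}$ is a local deck map. By Lemma \ref{lem:cpt}(ii) and (iii), one of these maps is the restriction of an element of $\Gamma$. This proves the claim.

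\emph{Step 2. Local deck maps at $M$ normalize $U$.}

Let $b\in M$ with $L(b)\notin L(B_L)$; such points are dense in $M$. Let $L(a)=L(b)$, and let $\zeta$ be the local deck map with $\zeta(b)=a$. By Step 1, for all $u\in\Lambda_\infty$ near the identity, $\zeta^{-1}u\zeta$ agrees on a fixed ball about $b$ with some $\iota(u)\in\Gamma_\infty$.

An element of $N$ which fixes an open set has finite order, so it is the identity by Newman's theorem \cite{Newman}. Together with properness, this shows that $\iota$ extends to a continuous injective local homomorphism of $U$ into itself. As $U$ is simply connected, $\iota$ extends to an automorphism of $U$. The dense group $\Lambda_\infty$ is generated by its small elements, so $\iota(\Lambda_\infty)\subset\Lambda_\infty$.

\emph{Step 3. The germ $\zeta$ extends to an element of $\Gamma$.}

Call a local deck map $\eta$ \emph{equivariant at $x$} if $u\eta(y)=\eta(\iota(u)y)$ for all $(u,y)$ near $(\id,x)$. For $u\in\Lambda_\infty$, both sides belong to $\cP$ as functions of $y$. By Lemma \ref{lem:lift} and density, equivariance at one point implies equivariance at every point of the domain.

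If $\eta$ is equivariant at $x$, the same formula extends its germ at $x$ to a homeomorphism of a slab about $x$ onto a slab. Locally the extension has the form $u\eta\,\iota(u)^{-1}$ with $u\in\Lambda_\infty$. So on any relatively compact subdomain it satisfies $f^jL\eta=f^jL$ for large $j$. By Lemma \ref{lem:lift} it is again a local deck map. Being conformal and equivariant, it multiplies $\g$, and also Haar measure on the orbits, by constants. Hence $t\circ\eta$ is a non-constant affine function of $t$.

Extend $\zeta$ in this way to a maximal slab $\{t\in I\}$, and suppose that $I$ has a finite endpoint. On the corresponding orbit choose $x$ with $L(x)\notin L(B_L)$, and let $x_j\to x$ from inside the slab. Since $t(\zeta(x_j))$ is bounded, we may assume that $\gamma_j\zeta(x_j)\to x'$ for some $\gamma_j\in\Lambda$. Then $L(x')=L(x)$. Let $\eta$ be the local deck map with $\eta(x)=x'$, defined on a small box in the coordinates $(\xi,t)$.

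For large $j$ we have $\eta(x_j)=\gamma_j\zeta(x_j)$. By Lemma \ref{lem:lift}, $\gamma_j^{-1}\eta$ then agrees with $\zeta$ on the part of the box inside the slab. It is therefore equivariant at $x$, and extends $\zeta$ to a larger slab. This contradiction shows that $I=\R$, so $\zeta\in\Gamma$.

\emph{Step 4. Conclusion.}

We now know that $L^{-1}(L(b))=\Gamma(b)\subset M$ for every $b$ as in Step 2. So the maps $L\psi^j$ omit a common infinite set on $\R^n\setminus M$, and form a normal family there. Their limits are $\Lambda_\infty$-invariant, hence invariant, hence constant on each side of $M$. Along a subsequence, the sets $L(\{|t|=\lambda^j\})$ therefore shrink to at most two points $e_1,e_2$.

Consider the map induced by $L$ on $\{|t|<\lambda^j\}/\Lambda$. Its degree is constant outside two small balls about $e_1$ and $e_2$. Evaluating at a point $L(b)$ shows that this degree is $[\Gamma:\Lambda]$. Hence each point other than $e_1,e_2$ has at most $[\Gamma:\Lambda]$ preimages in $\R^n/\Lambda$. On the other hand, $\Gamma$ acts freely off $B_L$, so a single $\Gamma$-orbit there already provides this many. The open map $\R^n/\Gamma\to\Rb$ is thus injective over a dense set, and hence injective.
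\end{proof}

\section{Tameness}

We continue to assume that $k=n-1$, so that $L$ is strongly automorphic.

\subsection{The ends do not collapse}
The ends of $\R^n/\Gamma$ are punctures of $\Rb$. This prevents the periods from becoming short in the metric $\g$.

\begin{lemma}\label{lem:sys}
There is $c>0$ with the following property. For almost every $x$, and all sufficiently large even $j$,
\[ \lambda^j\,|X_x\theta^{-j}w|_\g\geq c\quad\text{for all }w\in\log\Lambda\setminus\{0\}. \]
\end{lemma}

\begin{proof}
We treat $t(x)>0$; the other case is the same. After a M\"obius change of variable, $L\to0$ as $t\to+\infty$, and $L(0)=\infty$. For $0<a<b$, the ring $L(\{a<t<b\})$ separates $0$ from $\infty$. By Lemma \ref{lem:t}(iv), its capacity is comparable to $(b-a)^{1-n}$. Teichm\"uller's ring estimate \cite[Section 7]{Vuorinen} gives
\[ t(x')-t(x)\leq C\log\big(2+|L(x)|/|L(x')|\big) \]
whenever $t(x),t(x')>0$. In particular, there is $C_1$ such that $t(x')\geq t(x)+C_1$ implies $|L(x')|<|L(x)|$.

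Now suppose that $t(x),t(x')>C_1$ and $|L(x')|<|L(x)|$. The round ring between these two radii then separates the boundary components of $L(\{t(x)-C_1<t<t(x')+C_1\})$. Comparing capacities, and combining with the previous estimate, we get
\begin{equation}\label{eq:ring}
C^{-1}|t(x)-t(x')|-C\leq\left|\log\frac{|L(x)|}{|L(x')|}\right|\leq C|t(x)-t(x')|+C
\end{equation}
on $\{t>C_1\}$.

Let $x$ be a point where $(\xi,t)$ has an invertible derivative and $|dt|_\g=1$. Choose a linear isometry $E$ from $\R^n$ to $(\R^n,\g_x)$ with $\det E>0$ and $dt(Ey)=y_n$. For even $j$ put
\[ h_j(y)=L\psi^j(x+\lambda^{-j}Ey)\,/\,|L\psi^j(x)|. \]
The dilatation of $h_j$ has a bound $K'$ independent of $j$ and $x$. Also $t\psi^j(x+\lambda^{-j}Ey)-t\psi^j(x)\to y_n$ locally uniformly. By \eqref{eq:ring} the sequence $h_j$ is normal, and its limits lie in the family of $K'$-quasiregular maps $h$ with
\[ C^{-1}|y_n|-C\leq\big|\log|h(y)|\big|\leq C|y_n|+C. \]
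This family is compact and contains no constants. Hence there is $c>0$ such that no member has a non-zero period of length at most $2c$. Otherwise some member would be constant on a line.

Suppose that the inequality of the lemma fails for infinitely many even $j$. Taking integer multiples and a subsequence, we find $w_j\in\theta^{-j}\log\Lambda$ with $\lambda^jw_j\to w$ and $c\leq|X_xw|_\g\leq2c$. The action of $U$ is smooth in the coordinates $(\xi,t)$, so
\[ \exp(w_j)(x+\lambda^{-j}Ey)=x+\lambda^{-j}\big(Ey+X_xw+o(1)\big). \]
Since $L\psi^j$ is invariant under $\exp(w_j)$, any limit of $h_j$ has the period $E^{-1}X_xw$. This contradicts the choice of $c$.
\end{proof}

\begin{lemma}\label{lem:ab}
Every rational $\theta$-invariant subspace $V\subset\fu$ satisfies $|\det\theta|_V|=\lambda^{\dim V}$, and $U$ is abelian.
\end{lemma}

\begin{proof}
The set $\log\Lambda$ contains an additive lattice of $\fu$. By Minkowski's theorem, $\theta^{-j}(V\cap\log\Lambda)$ contains a non-zero vector of length $O(|\det\theta|_V|^{-j/\dim V})$. So Lemma \ref{lem:sys} gives $|\det\theta|_V|\leq\lambda^{\dim V}$.

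For an algebraic number $\mu$, let $m(\mu)$ be the geometric mean of the moduli of its conjugates. Apply the inequality to the primary components of $\theta$ over $\mathbb Q$. By \eqref{eq:lambda}, equality must hold for each of them. Thus $m(\mu)=\lambda$ for every eigenvalue $\mu$, which gives the first claim. Since $m$ is multiplicative and $\lambda^2\neq\lambda$, a product of two eigenvalues is never an eigenvalue. Hence all brackets in $\fu$ vanish.
\end{proof}

\subsection{The linear model}
We now identify $U$ with $\fu$. The quadratic form $|X_xw|_\g^2$ is invariant, so almost everywhere it depends only on $t=t(x)$. Denote it by $q_t(w)$. It has determinant $1$.

\begin{lemma}\label{lem:model}
There is a homeomorphism $\Xi:\R^n\to\fu\times\R$ in $W^{1,n}_{loc}$ which conjugates $U$ to the translations of $\fu$, the map $\psi$ to $(\theta,\pm\lambda)$, and $N$ to a group of isometries for a suitable inner product. If $q_t$ is essentially bounded, then $\Xi$ is quasiconformal, and the inner product can be chosen so that $(\theta,\pm\lambda)$ is a similarity.
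\end{lemma}

\begin{proof}
Let $\mathbf n$ be the $\g$-gradient of $t$. The vector $d\xi(\mathbf n)$ is invariant, and so equals $b(t)$ for some $b\in L^n_{loc}(\R;\fu)$. By Lemma \ref{lem:t}(iii), the equivariant map $\xi'=\xi-\xi(0)-\int_0^tb$ is in $W^{1,n}_{loc}$. Among continuous maps in this space it is characterized by
\[ d\xi'\circ X_x=\id,\qquad d\xi'(\mathbf n)=0,\qquad\xi'(0)=0. \]
It follows that $\xi'\circ h=\Ad_h\circ\xi'$ for $h=\psi$ and for $h\in\Stab(0)$. Set $\Xi=(\xi',t)$, and choose an inner product on $\fu$ invariant under the finite group $\Stab(0)$. This proves the first claim.

We have $\g=\Xi^*(q_t+dt^2)$. If $q_t$ is essentially bounded, then so is its inverse, and $\Xi$ is quasiconformal. In that case $\Stab(0)$ and $\theta/\lambda$ generate a bounded linear group, because they permute the forms $q_t$. We choose an inner product invariant under this group.
\end{proof}

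\begin{lemma}\label{lem:per}
If $\Gamma$ contains a tame copy of $\Z^{n-1}$, then $q_t$ is essentially bounded.
\end{lemma}

\begin{proof}
The forms $q_t$ are unaffected by a quasiconformal change of variable. By Bieberbach's theorem, we may thus assume that a subgroup $\Lambda'$ of finite index in $\Lambda$ acts by translations. Their lengths define a Euclidean norm $|\cdot|$ on $\fu$. The maps $\psi^{-j}$ are $\eta$-quasisymmetric for a fixed $\eta$. So for non-zero $w,w'\in\Lambda'$,
\[ |\exp(\theta^{-j}w)x-x|\leq\eta(|w|/|w'|)\,|\exp(\theta^{-j}w')x-x|. \]
Let $j\to\infty$ at a point $x$ where $X_x$ exists. Every limit $B$ of $X_x\theta^{-j}/\|X_x\theta^{-j}\|$ satisfies $|Bw|\leq\eta(|w|/|w'|)|Bw'|$, first on $\Lambda'$ and then, by homogeneity and density, on $\fu$. Hence $X_x\theta^{-j}$ has linear dilatation at most $2\eta(1)$ for large $j$.

Using a single point $x$, we see that the maps $(\lambda\theta^{-1})^j$, which have determinant $\pm1$, are bounded. Thus a subsequence of them tends to the identity. It follows that $X_x$ has linear dilatation at most $2\eta(1)$ for almost every $x$. As $\sigma$ is bounded and $\det q_t=1$, the lemma follows.
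\end{proof}

\subsection{The exceptional dimensions}

\begin{lemma}\label{lem:dim}
If $n\notin\{3,5,7,9\}$, then $q_t$ is essentially bounded.
\end{lemma}

\begin{proof}
Let $\Gamma^+$ be the subgroup of $\Gamma$ preserving $t$. By Lemma \ref{lem:model} it is a crystallographic group on $\fu$. Let $P$ be its point group and let $\Sigma=\fu/\Gamma^+$. The sets $\Sigma\times(a,\infty)$ form a basis of punctured neighbourhoods of a point of $\Rb$. Interlacing them with punctured balls shows that $\Sigma$ is homotopy equivalent to $S^{n-1}$. Since $H^i(\Sigma;\R)$ is the space of $P$-invariant alternating $i$-forms,
\begin{equation}\label{eq:forms}
P\text{ preserves no non-zero alternating $i$-form on $\fu$ for }0<i<n-1.
\end{equation}
Also $\Sigma$ is simply connected and $\Sigma\times\R$ is a manifold. By Armstrong's theorem and Theorem \ref{thm:lange}, $P$ is generated by rotations.

Decompose $\fu=\bigoplus V_i$ into irreducible real representations of $P$. We claim that they are pairwise non-isomorphic and have rational characters. Suppose not. Since the character of $\fu$ is rational, there are at least two summands. By \eqref{eq:forms}, none of them has an invariant orientation, so none has an invariant complex structure. They are therefore absolutely irreducible, and their characters are permuted by Galois conjugation. Hence there are two summands $V,V'$ whose characters are equal or Galois conjugate.

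These two summands have the same determinant character, so $V\oplus V'$ has an invariant volume form. By \eqref{eq:forms}, $\fu=V\oplus V'$. If $V\cong V'$, there is an invariant alternating $2$-form, and $n=3$. Otherwise the character of $V$ is irrational. The fixed spaces in $V$ and $V'$ of any element of $P$ have equal dimensions. So $P$ acts faithfully on $V$, and rotations act on $V$ as reflections. An irreducible finite reflection group with irrational character is dihedral, $H_3$ or $H_4$. Thus $n=2\dim V+1\in\{5,7,9\}$. This proves the claim.

The $V_i$ are now the isotypic components, and they are rational subspaces. Since $\theta$ normalizes $P$, after replacing $f$ and $\psi$ by iterates we may assume that $\theta$ commutes with $P$. Each $V_i$ has a $P$-invariant positive quadratic form $Q_i$, unique up to scale. So $\theta$ acts on $V_i$ as a similarity, whose ratio is $\lambda$ by Lemma \ref{lem:ab}. The forms $q_t$ are $P$-invariant, so $q_t=\sum a_i(t)Q_i$. Lemma \ref{lem:sys}, applied to a lattice vector in $V_i$, bounds each $a_i$ from below. As $\det q_t=1$, each $a_i$ is also bounded from above.
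\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $\Gamma$ contains $\Z^{n-1}$ or $L$ is strongly automorphic, then $k\geq n-1$ by Propositions \ref{prop:nil} and \ref{prop:rank}. If $k=n$, Lemma \ref{lem:flat} gives both properties and a quasiconformal $\Xi$; this is case (ii). If $k=n-1$, then $L$ is strongly automorphic by Proposition \ref{prop:auto}, and $\Lambda\cong\Z^{n-1}$ by Lemma \ref{lem:ab}. Lemma \ref{lem:model} provides $\Xi$, and cases (i) and (iii) follow from Lemmas \ref{lem:per} and \ref{lem:dim}. The Julia set was identified in Proposition \ref{prop:rank}.
\end{proof}

\section{A linearizer with $n-2$ periods}

A quadratic polynomial doubles the flat metric defined by its Green function. Its product with the doubling map of $\R^{n-2}$ is therefore conformal for the product metric. We first make the flat metric bi-Lipschitz to a smooth one.

\begin{proof}[Proof of Theorem \ref{thm:2}]
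Let $p(z)=z^2+1$, let $g$ be its Green function, and put $\rho=|\nabla g|\,|dz|$. Then $p^*\rho=2\rho$ off the Cantor set $J(p)$. On the real axis we have $g\geq g(0)>0$. Fix $a$ with $g(0)<a<2g(0)$. The set $D=\{g\leq a\}$ is a smooth disk, and $p^{-1}(D)=\{g\leq a/2\}$ consists of a disk $D_1$ in the upper half-plane $\mathbb H$ and its mirror image $D_2$. Each is mapped conformally onto $D$. In the metric $\rho$, the surface $\{g\geq a/2\}$ is flat, with one cone point at $0$ and a cylindrical end.

Give a second copy of $\C$ the metric $\rho_0=|dz|/\max\{1,|z|\}$. In it, consider the rectangle $\Delta=[-2,2]\times[-3,3]$ and the similarities
\[ S_1(z)=\tfrac i2(z+3),\qquad S_2(z)=-\tfrac i2(z+3). \]
The rectangles $S_1(\Delta)\subset\mathbb H$ and $S_2(\Delta)$ are mirror images and lie in the interior of $\Delta$. Choose a sense-preserving homeomorphism
\[ \kappa:\{g\geq a/2\}\to\C\setminus\operatorname{int}(S_1(\Delta)\cup S_2(\Delta)) \]
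which is bi-Lipschitz for the length metrics of $\rho$ and $\rho_0$, commutes with complex conjugation, maps $\partial D$ to $\partial\Delta$, and satisfies $\kappa=S_i\kappa p$ on $\partial D_i$. To obtain it, prescribe $\kappa$ on $\partial D$, extend over the upper halves, which consist of a Lipschitz annulus and a half-strip, and reflect.

The rule $\kappa=S_i\kappa p$ on $D_i$ extends $\kappa$ to a homeomorphism of $\C$. It maps $J(p)$ onto the attractor $\mathcal C$ of $S_1,S_2$, a Cantor set of area zero. Since $p$ doubles $\rho$ and $S_i$ halves lengths, $\kappa^*\rho_0\asymp\rho$ off $J(p)$. The map $F=\kappa p\kappa^{-1}$ equals $S_i^{-1}$ on $S_i(\Delta)$. So it is locally Lipschitz on all of $\C$, and
\begin{equation}\label{eq:F}
(F^j)^*\rho_0\asymp2^j\rho_0\quad\text{almost everywhere, uniformly in }j.
\end{equation}

Give $\C\times\R^{n-2}$ the metric $\rho_0^2+|dy|^2$. The set $\overline{\mathbb H}\times[0,1]^{n-2}$ is bi-Lipschitz to a half-beam $[0,1]^{n-1}\times[0,\infty)$. As in the construction of the quasiregular sine \cite{BE}, map it onto a closed half-space by a quasiconformal, locally bi-Lipschitz homeomorphism, and extend by reflection in its faces. This gives a quasiregular map $\Pi:\C\times\R^{n-2}\to\R^n$. Its fibres are the orbits of the group of even products of these reflections.

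The map $(z,y)\mapsto(F(z),2y)$ intertwines each reflection in the group generated by the face reflections with another such reflection. It therefore descends under $\Pi$ to a proper, locally Lipschitz map $f_0$ of $\R^n$. By \eqref{eq:F}, $f_0$ is uqr, and it extends to $\Rb$. Its non-escaping set $\Pi(\mathcal C\times\R^{n-2})$ has empty interior, and so is its Julia set. This set is homeomorphic to the product of $\mathcal C\cap\mathbb H$ with the double of $[0,1]^{n-2}$, which is $S^{n-2}$.

Let $f=f_0^4$, let $z_0\in\mathbb H$ be the fixed point of $S_1$, and let $y_0=(\frac23,\dots,\frac23)$. For small $w$ we have $F^4(z_0+w)=z_0+16w$. The sequence $F^{4j}(z_0+16^{-j}w)$ is therefore eventually constant on compact sets. Its limit $\ell$ satisfies $F^4(\ell(w))=\ell(16w)$, and $\ell^*\rho_0\asymp|dw|$ by \eqref{eq:F}. Hence
\[ L(w,y)=\Pi(\ell(w),y_0+y) \]
is quasiregular and injective near $0$, and has period $2$ in each of the $n-2$ coordinates of $y$. Since $16y_0-y_0\in(2\Z)^{n-2}$, we have $f(L(x))=L(16x)$.

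We may choose $\Pi$ to be a diffeomorphism near $(z_0,y_0)$. Then $x\mapsto16x$ is the derivative of $f$ at $L(0)$, and $L$ is a linearizer. Finally, maps of the three types have connected Julia sets by Theorem \ref{thm:1}.
\end{proof}

\section{Non-tame groups in dimensions $3$, $5$, $7$ and $9$}

\subsection{Four spherical orbifolds}
Let $r\in\{1,2,3,4\}$, let $\tau=(1+\sqrt5)/2$ and let $\cO=\Z[\tau]$. Let $Q$ be the free $\cO$-module with basis $\alpha_1,\dots,\alpha_r$ and the symmetric form
\[ \langle\alpha_i,\alpha_i\rangle=2,\qquad\langle\alpha_1,\alpha_2\rangle=-\tau,\qquad\langle\alpha_i,\alpha_{i+1}\rangle=-1\quad(i\geq2), \]
all other products being zero. The maps $z\mapsto z-\langle z,\alpha_i\rangle\alpha_i$ generate a Coxeter group $W$ of type $A_1$, $H_2$, $H_3$ or $H_4$. The two real embeddings of $\cO$ give $Q\otimes_\Z\R=V\oplus V'$, where $V$ and $V'$ are Galois conjugate reflection representations. Each reflection of $W$ acts on $V\oplus V'$ as a rotation. Put
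\[ T=(V\oplus V')/Q,\qquad\Sigma=T/W. \]
Then $T=E^r$, where $E=(\cO\otimes\R)/\cO$ is a $2$-torus. For $I\subset S=\{1,\dots,r\}$, define $Q_I$, $W_I$, $T_I$ and $\Sigma_I$ in the same way from the roots $\alpha_i$ with $i\in I$.

For Weyl groups, the analogous quotients are weighted projective spaces \cite{Looijenga}. We will show that $\Sigma$ is a sphere.

\begin{lemma}\label{lem:stab}
The space $\Sigma$ has the real cohomology of $S^{2r}$, and the stabilizer in $W$ of each point of $T$ is generated by reflections of $W$.
\end{lemma}

\begin{proof}
The exterior powers of $V$ and $V'$ are absolutely irreducible, by a theorem of Steinberg; see \cite[Chapter V, exercises to \S2]{Bourbaki}. So the invariant forms on $V\oplus V'$ correspond to isomorphisms $\bigwedge^iV\cong\bigwedge^jV'$. A reflection has normalized trace $1-2i/r$ on $\bigwedge^iV$, which forces $i=j$. For $0<i<r$, a product of two reflections which has order $5$ has irrational trace on $\bigwedge^iV$, and the conjugate trace on $\bigwedge^iV'$. Only $i=0$ and $i=r$ remain. This proves the first claim.

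Call $w\in W$ \emph{elliptic} if it fixes no non-zero vector. Such a $w$ has $\det(1-w)$ fixed points in $T$, the determinant being taken on $V\oplus V'$. The number of pairs $(w,z)$ with $w$ elliptic and $wz=z$ is therefore
\[ \sum_{w\in W}\det(1-w)=|W|\,\chi(\Sigma)=2|W|. \]
We exhibit this many pairs in which $w$ lies in a reflection subgroup fixing $z$.

Let $W'$ be a reflection subgroup of rank $r$, and let $\delta(W')$ be the field norm of the Gram determinant of its simple roots. A point $z$ is fixed by the reflection in a root $\alpha$ exactly when $\langle z,\alpha\rangle\in\cO$. Comparing $Q$ with the root lattice of $W'$ and its dual, we see that $W'$ fixes $\sqrt{\delta(W')\delta(W)}$ points of $T$. Here $\delta$ is multiplicative over components, and equals $(m+1)^2$, $16$, $5$, $4$, $1$ for $A_m$, $D_4$, $H_2$, $H_3$, $H_4$ respectively. The number of elliptic elements of $W'$ is the product of its exponents \cite{Solomon}.

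The following table lists $W$ and its maximal reflection subgroups of full rank; see \cite{DPR}. For a proper subgroup we count only those fixed points which are not fixed by $W$. By maximality, no point is counted twice.
\begin{center}\small
\begin{tabular}{l|c|cc|cccccc}
$W$ & $H_2$ & \multicolumn{2}{c|}{$H_3$} & \multicolumn{6}{c}{$H_4$}\\ \hline
$W'$ & $H_2$ & $H_3$ & $A_1^3$ & $H_4$ & $H_3A_1$ & $D_4$ & $A_4$ & $H_2^2$ & $A_2^2$\\
subgroups & 1 & 1 & 5 & 1 & 60 & 25 & 60 & 36 & 100\\
points for each & 5 & 4 & 12 & 1 & 3 & 3 & 4 & 4 & 8\\
elliptic elements & 4 & 45 & 1 & 6061 & 45 & 45 & 24 & 16 & 4\\ \hline
pairs & 20 & 180 & 60 & 6061 & 8100 & 3375 & 5760 & 2304 & 3200
\end{tabular}
\end{center}
The totals are $20$, $240$ and $28800$, which is $2|W|$ in each case. So an elliptic element fixing $z$ is a product of reflections fixing $z$. The same holds in type $A_m$, where an elliptic element and the whole group both fix $(m+1)^2$ points.

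A general $w$ is conjugate to an elliptic element of some $W_I$, and we may assume that it is such an element. Suppose that $z\in V\oplus V'$ and $(1-w)z\in Q$. Then $(1-w)z\in Q_I$, so $w$ fixes the class in $T_I$ of the orthogonal projection of $z$ to the span of $Q_I$. Applying the elliptic case to each component of $W_I$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:sphere}
The space $\Sigma$ is a Lipschitz manifold homeomorphic to $S^{2r}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stab} and Theorem \ref{thm:lange}, $\Sigma$ is a closed Lipschitz manifold. The group $Q\rtimes W$ is generated by rotations, so $\Sigma$ is simply connected. It suffices to prove that $H_j(\Sigma;\Z)=0$ for $0<j<r$. Poincar\'e duality and Lemma \ref{lem:stab} then show that $\Sigma$ is a homotopy sphere, and the topological Poincar\'e conjecture applies \cite{FQ,KS}. For $r\leq2$ nothing more is needed. We treat $r=3$ and then $r=4$, using integer coefficients.

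Let $S(V)$ be the unit sphere of $V$ and put $Z=(T\times S(V))/W$. The fibre of $Z\to\Sigma$ over $z$ is the quotient of $S(V)$ by the stabilizer of $z$. By Lemma \ref{lem:stab}, it is either $S^{r-1}$ or contractible. By the Vietoris--Begle theorem, it is enough to show that $H_j(Z)=0$ for $0<j<r$.

The space $Z$ also maps onto the simplex $S(V)/W$, whose vertex set is $S$. Over the open face with vertex set $J$, the fibre is $Y_J=T/W_I$, where $I=S\setminus J$. This gives a spectral sequence
\[ \mathsf E^1_{a,b}=\bigoplus_{|J|=a+1}H_b(Y_J)\ \Longrightarrow\ H_{a+b}(Z), \]
whose first differential is the simplicial boundary map. We show that $\mathsf E^2_{a,b}=0$ for $0<a+b<r$.

The space $Y_J$ is a bundle over $T/T_I=E^J$ with fibre $\Sigma_I$. Its structure group is a finite group of translations of $T_I$. Give $E$ a complex structure. By Abel's theorem, a component of $I$ of type $A_m$ contributes a factor $\C P^m$ to $\Sigma_I$, in which each sphere $E\alpha_i/\{\pm1\}$ is a line. A component containing $1$ and $2$ contributes $S^4$ or $S^6$, by the earlier cases. So $H_1(\Sigma_I)=H_3(\Sigma_I)=0$. The group $F_I=H_2(\Sigma_I)$ is free. It has generators $e_i$, $i\in I$, subject to the independent relations
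\begin{equation}\label{eq:rel}
e_1=0,\ e_2=0\quad\text{if }\{1,2\}\subset I,\qquad\quad e_i=e_{i+1}\quad\text{if }i\geq2\text{ and }\{i,i+1\}\subset I.
\end{equation}

The structure group acts trivially on $F_I$. In the Serre spectral sequence of $Y_J$, the differentials from the base vanish rationally, since the bundle is trivial over a finite cover. Those with values in $H_*(E^J)\otimes F_I$ then vanish integrally. For $b\leq3$ we obtain exact sequences, natural in $J$,
\[ 0\to H_{b-2}(E^J)\otimes F_I\to H_b(Y_J)\to H_b(E^J)\to0. \]
We examine the simplicial chain complexes formed by the outer terms.

By the K\"unneth formula, $H_*(E^J)=\bigoplus_{J_0\subset J}\bigotimes_{j\in J_0}\widetilde H_*(E)$. For fixed $J_0$, the chain complex of the faces containing $J_0$ is acyclic unless $J_0=\emptyset$ or $J_0=S$. The first case contributes only at $a=b=0$, and the second only when $b\geq r$.

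Next consider the terms $F_I$, for which $b=2$. Resolve them by their generators and relations. Each generator contributes the chain complex of the face opposite a vertex. Each relation contributes that of the face opposite an edge, which is non-empty because $r\geq3$. So the homology is that of the map $\Z^r\to\Z^r$ given by all the relations \eqref{eq:rel} with $I=S$. This map is an isomorphism.

There remains the case $r=4$, $a=0$, $b=3$. The relevant group is generated by the elements $h\otimes e_i$ with $h\in H_1(E^{\{j\}})$ and $i\neq j$. Choose $l\neq i,j$. Up to sign, $h\otimes e_i$ is the boundary of the corresponding element over the edge $\{j,l\}$, because $h$ projects to zero in $H_1(E^{\{l\}})$. This completes the proof.
\end{proof}

\subsection{An equivariant snowflake}
Without the group action, results of the following kind are due to Tukia \cite{Tukia81} for $r=1$, and to David and Toro \cite{DT} and Wu \cite{Wu} in higher dimensions. We need an equivariant version, which we prove with the corrugations of Nash and Kuiper \cite{Kuiper}.

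\begin{lemma}\label{lem:snow}
Let $r\geq1$ and $a>1$. Let $R$ be sufficiently large, and define $\beta$ by $R^\beta=a$. Then for every finite reflection group of $\R^r$ there is an equivariant bi-Lipschitz homeomorphism from $\R^r\times\R$, with the length metric of $|s|^{-2\beta}|dx|^2+ds^2$, onto Euclidean $\R^r\times\R$.
\end{lemma}

\begin{proof}
It is enough to treat the group of sign changes of the coordinates $x_i$. After composing with a sign change, an equivariant map for this group preserves each set $[0,\infty)^m\times\R^{r-m}\times\R$ and its faces. A chamber of any reflection group is linearly equivalent to some $[0,\infty)^m\times\R^{r-m}$, and linear maps in $x$ are bi-Lipschitz for both metrics. We transfer the map to the chamber and extend by reflection.

Write $e=|dx|^2+ds^2$ and $e_a=a^2|dx|^2+ds^2$. Let $\cQ$ be the set of constant quadratic forms $q$ with $\|q-e\|\leq\delta$, where $\delta=\delta(a,r)$ is small.

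\emph{Step 1.} We construct diffeomorphisms $\phi_q$ of $\R^{r+1}$, depending smoothly on $q\in\cQ$, such that:
\begin{enumerate}[(a)]
\item $\phi_q$ is the identity for $|s|\geq1$ and commutes with the translations in $\Z^r$;
\item $\phi_{\varepsilon^*q}=\varepsilon\phi_q\varepsilon$ for each sign change $\varepsilon$;
\item $\|\phi_q^*q-e_a\|<\delta/2$ along $s=0$.
\end{enumerate}

We start in the plane. For $b\geq1$, parametrize with constant speed $b$ the graph of $h\cos2\pi x$, where $h\geq0$ is chosen so that one period has length $b$. Extend along the unit normals, and then use isotopy extension in the parameter $h$. This gives diffeomorphisms $c_b$ of the $(x,s)$-plane, continuous in $b$ in the $C^\infty$ topology, with $c_1=\id$. They commute with $x\mapsto x+1$ and $x\mapsto-x$, are the identity for large $|s|$, and satisfy $c_b^*(dx^2+ds^2)=b^2dx^2+ds^2$ along $s=0$.

Let $q'$ be a positive quadratic form on $\R^r$, let $\ell\neq0$ be an integral linear form, and let $c\geq0$. Split $\R^{r+1}$ orthogonally for $q'+ds^2$ into $\ker\ell\subset\R^r$ and a plane. Apply a suitable $c_b$ in this plane, rescaled so that its period in $\ell$ is $1/m$. Along $s=0$, the resulting \emph{corrugation} pulls $q'+ds^2$ back to $q'+c\ell^2+ds^2$. It does not depend on the sign of $\ell$. Its derivative is bounded independently of $m$, while its displacement and the width of its support are $O(1/m)$.

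Now let $q\in\cQ$, let $q'=(q_{ij})$ be its restriction to $\R^r$, and let $\mathbf n_q$ be the upward $q$-unit normal to $\R^r$. For a cut-off function $\chi$, the diffeomorphism $(x,s)\mapsto(x,s)+s\chi(s)(\mathbf n_q-\partial_s)$ pulls $q$ back to $q'+ds^2$ along $s=0$. Since $\delta$ is small,
\[ a^2|dx|^2-q'=\sum_{i<j}|q_{ij}|\,\big(dx_i-\operatorname{sgn}(q_{ij})\,dx_j\big)^2+\sum_ib_i(q)\,dx_i^2 \]
with $b_i(q)>0$. Precompose successively with one corrugation for each term, using frequencies $1\ll m_1\ll m_2\ll\cdots$ independent of $q$. Each corrugation moves $\{s=0\}$ within a thin layer, on which the form pulled back so far is as close as we wish to the intended constant form. This gives (a), (b) and (c). The family is continuous in $q$, also where $q_{ij}=0$, because $c_1=\id$. We construct it on a slightly larger set and mollify in $q$ with a symmetric kernel to make it smooth.

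\emph{Step 2.} Let $D(x,s)=(x/(aR),s/R)$. We construct equivariant diffeomorphisms $\Psi_j$, with $\Psi_0=\id$, such that on $|s|\leq1$ the form $q_j=\Psi_j^*e$ takes values in $\cQ$ and is $R^{-1/2}$-Lipschitz. Constants below are independent of $j$ and $R$.

Given $\Psi_j$, let $\bar q(x)$ be a symmetric mollification of $q_j(x,0)$ at unit scale. Then $\bar q-q_j$ on $|s|\leq1$, and the first two derivatives of $\bar q$, are $O(R^{-1/2})$. For large $R$, the map $\phi(x,s)=\phi_{\bar q(x)}(x,s)$ is a proper local diffeomorphism, hence a diffeomorphism. It is equivariant by (b). On $|s|\leq1$, the form $\phi^*q_j$ is $C$-Lipschitz and comparable to $e$. On $|s|\leq1/R$, it is within $\delta/2+O(R^{-1/2})$ of $e_a$. Put
\[ \Psi_{j+1}=R\,\Psi_j\circ\phi\circ D. \]
The linear map $RD$ has norm $1$ and pulls $e_a$ back to $e$. So on $|s|\leq1$ the form $q_{j+1}$ takes values in $\cQ$ and is $C/R$-Lipschitz. For large $R$ the induction continues.

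By construction, $q_j\asymp a^{-2i}|dx|^2+ds^2$ on $R^i\leq|s|\leq R^{i+1}$ for $0\leq i<j$, and $q_j=a^{-2j}|dx|^2+ds^2$ for $|s|\geq R^j$. Hence the diffeomorphisms
\[ R^{-j}\big(\Psi_{2j}\circ D^{-j}-\Psi_{2j}(0)\big) \]
are uniformly bi-Lipschitz for the metrics $\omega_j(s)^2|dx|^2+ds^2$, where $\omega_j$ is $|s|^{-\beta}$ truncated to $[a^{-j},a^j]$. The associated distances converge locally uniformly to the distance in the statement. Indeed, a path can be pushed out of $|s|<R^{-j}$, apart from at most three vertical segments, at a cost $O(R^{-j})$. A subsequence of our maps thus converges to an equivariant bi-Lipschitz embedding. It is proper and open, so it is onto.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $n=2r+1$, and use coordinates $(x,y,s)\in V\times V'\times\R$. Multiplication by the unit $\tau^2$ is an automorphism $u$ of $Q$ which commutes with $W$, and $u(x,y)=(\tau^2x,\tau^{-2}y)$. Take a large integer $m$. Set $a=\tau^4$ and $R=m\tau^{-2}$, and define $\beta$ by $R^\beta=a$. Put
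\[ A=(mu,R):(x,y,s)\mapsto(aRx,Ry,Rs),\qquad\g=|s|^{-2\beta}|dx|^2+|dy|^2+ds^2. \]
The group $\Gamma_0=Q\rtimes W$ preserves $\g$. Moreover $A^*\g=R^2\g$ and $A\Gamma_0A^{-1}\subset\Gamma_0$.

By Lemma \ref{lem:snow} there is a bi-Lipschitz homeomorphism $\Theta$ from $(V\times V'\times\R,\g)$ onto $\R^n$ with $\Theta(0)=0$. Then $\psi=\Theta A\Theta^{-1}$ is uniformly quasiconformal and $\psi^{-j}\to0$. By homogeneity, the distance on $\{s=0\}$ is comparable to
\begin{equation}\label{eq:rug}
|x-x'|^{1/(1+\beta)}+|y-y'|.
\end{equation}
This hyperplane has Hausdorff dimension $2r+r\beta$, which is less than $n$ for large $m$.

Let $X=\Sigma\times\R$ be the quotient by $\Gamma_0$, with the length metric induced by the conformal multiple $\g'=\max\{1,|s|\}^\beta\g$. We claim that $X$ is bi-Lipschitz to the cylinder $S^{n-1}\times\R$.

First, $X$ is a Lipschitz manifold. Indeed, each point stabilizer $W_z$ acts on $V$ as a reflection group by Lemma \ref{lem:stab}. So Lemma \ref{lem:snow} shows that $X$ is locally bi-Lipschitz to the Euclidean quotient $\R^n/W_z$, even where $s=0$. Then Theorem \ref{thm:lange} applies.

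Let $X_0$ denote $\Sigma\times\R$ with the flat product metric. Apply Proposition \ref{prop:sphere} and Theorem \ref{thm:TV} to $\Sigma\times S^1$, and lift to the infinite cyclic cover. This shows that $X_0$ is bi-Lipschitz to $S^{n-1}\times\R$. Next, $u$ induces a sense-preserving bi-Lipschitz homeomorphism of the sphere $\Sigma$. By the stable homeomorphism theorem \cite{FQ,KS}, it is isotopic to the identity. Theorem \ref{thm:TV} then gives a bi-Lipschitz homeomorphism $c$ of $X_0$ which is the identity on $\Sigma\times(-\infty,0]$ and equals $u^{-1}\times\id$ on $\Sigma\times[1,\infty)$.

On the end $s\geq1$ of $X$, use the coordinate $t$ with $dt=s^{\beta/2}ds$ and $t=1$ at $s=1$. On the block $R^j\leq s\leq R^{j+1}$ we have, uniformly in $j\geq0$,
\[ \g'\asymp\tau^{-4j}|dx|^2+\tau^{4j}|dy|^2+dt^2=(u^{-j})^*(|dx|^2+|dy|^2)+dt^2. \]
Map this block into $X_0$ by $u^{-j}\times\id$, followed by the translate of $c$ whose transition occupies the first unit of $t$-length of the block. These maps agree on the common boundaries and are uniformly bi-Lipschitz. Treat the end $s\leq-1$ in the same way, and use the identity on $|s|\leq1$. We obtain a homeomorphism $X\to X_0$ which is locally bi-Lipschitz off the compact set $\{s=0\}$, with a uniform constant on the ends. A last application of Theorem \ref{thm:TV} proves the claim.

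The cylinder is conformally $\R^n\setminus\{0\}$. Let $L:\R^n\to\R^n\setminus\{0\}$ be the composition of $\Theta^{-1}$, the quotient map and this identification, with the orientation chosen suitably. Then $L$ is locally Lipschitz and has bounded distortion almost everywhere, so it is quasiregular. It is strongly automorphic, with deck group $\Theta\Gamma_0\Theta^{-1}$.

The map $A$ descends to a proper, non-injective, locally Lipschitz map of $X$, all of whose iterates are conformal for $\g'$ almost everywhere. It therefore defines a uqr map $f$ of $\Rb$, fixing $0$ and $\infty$, with $fL=L\psi$. By Proposition \ref{prop:rank}, $J(f)$ is the image of $\Sigma\times\{0\}$, a topological $(n-1)$-sphere.

On a dense open subset, $J(f)$ is locally bi-Lipschitz to the space \eqref{eq:rug}. That space is Ahlfors regular of dimension $2r+r\beta$, and in each ball the segments parallel to a fixed line in $V'$ have positive $(2r+r\beta)$-modulus. By Tyson's theorem \cite[Theorem 15.10]{Heinonen}, a quasisymmetric map cannot lower the Hausdorff dimension of such a space. Hence no open subset of $J(f)$ embeds quasisymmetrically in $\R^{n-1}$, and $J(f)$ is not a quasisphere. For a map of one of the three types, Theorem \ref{thm:1} shows that the Julia set either is $\Rb$ or has an open subset which does embed in this way. So $f$ is of none of these types, and the deck group is not tame.

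It remains to turn $L$ into a linearizer. The periodic points of $mu$ are dense in $T$, so one of them has trivial stabilizer in $W$. Replace $f$ and $A$ by iterates, and precompose the quotient map with the translation to this point. Then $L$ is injective near $0$. Put $x_0=L(0)$, and let $\varphi(x)=\lim_j(f(x_0+\rho_jx)-x_0)/\rho_j$ be a generalized derivative. For suitable integers $m_j$, a subsequence of the maps $x\mapsto\psi^{m_j}L^{-1}(x_0+\rho_jx)$ converges to a quasiconformal homeomorphism $\chi$ of $\R^n$ with $\chi\varphi=\psi\chi$. Thus $x_0$ is repelling, and $L\chi$ is a strongly automorphic linearizer whose deck group is not tame.
\end{proof}

\end{document}
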